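\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\title{On the logarithmic Sobolev inequality for irreversible spin systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\dE}{\mathbb{E}}
\newcommand{\dR}{\mathbb{R}}
\newcommand{\dZ}{\mathbb{Z}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Var}{\operatorname{Var}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\maketitle

\begin{abstract}
  A spin system is a Markov process on $\{-1,1\}^V$ whose coordinates flip at
  rates depending on the other coordinates. Without detailed balance, its
  invariant law is in general unknown. Dobrushin's condition comes in two
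  forms, which bound the total influence exerted or received by a site, and in
  the reversible case either one yields a dimension free Poincar\'e
  inequality. We determine what remains of this without reversibility. Either
  condition alone is insufficient, even with bounded degree and arbitrarily
  small constant. In particular, positive Ollivier curvature does not imply a
  Poincar\'e inequality for spin systems. The two conditions together imply,
  for positive rates, a logarithmic Sobolev inequality whose constant depends
  neither on the number of sites nor on the interaction graph.
\end{abstract}

{\footnotesize\noindent\textbf{AMS-MSC.} 60K35 ; 60J27 ; 60E15 ; 82C22}

\section{Introduction}

Spin systems describe epidemics and opinions on networks, neurons with
asymmetric synapses, and magnets in contact with several heat baths. They also
arise in statistics when a Gibbs sampler is run with conditional laws that were
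fitted separately \cite{HCMRK}. Given a finite set $V$ of sites, such a system
is the Markov process on $\Omega=\{-1,1\}^V$ with generator
\begin{equation}\label{eq:L}
  Lf(\eta)=\sum_{x\in V}c_x(\eta)\bigl(f(\eta^x)-f(\eta)\bigr),
\end{equation}
where $\eta^x$ is the configuration $\eta$ flipped at $x$. In the situations
just mentioned, the rates $c_x$ do not derive from a Hamiltonian. The process
is then irreversible, and there is usually no formula for its invariant law
$\pi$.

The standard criteria for fast convergence go back to Dobrushin. One asks that
the total influence \emph{received} by each site be small, which is Liggett's
condition $M<\varepsilon$ \cite{Lig}. The other asks that the total influence
\emph{exerted} by each site be small. It gives a contraction in the Wasserstein
distance associated with the Hamming metric, that is, a positive curvature in
the sense of Ollivier \cite{Oll09}. For reversible systems, either condition
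implies a Poincar\'e inequality, see for instance \cite{Oll09,Wu}. Logarithmic
Sobolev inequalities and their entropic variants were obtained under such
conditions by Zegarli\'nski \cite{Zeg}, Marton \cite{Mar}, and Caputo, M\"unch
and Salez \cite{CMS}. All these results use the conditional laws of $\pi$ or
the self-adjointness of $L$.

Ollivier \cite{Oll10} asked what is left of the spectral gap estimate in the
irreversible case. The related conjecture of Peres and Tetali, that curvature
controls the decay of entropy, is false for general chains \cite{Mun}. It holds
without reversibility if the \emph{adjoint} chain admits a non-expanding
coupling \cite{CMS}, but one has to know $\pi$ to write the adjoint down.
Conditions on the rates alone give Gaussian concentration \cite{DGW,CCR}, which
is a weaker property. Entropy methods are available when $\pi$ is known to be a
product measure \cite{MT}, or for very weak lattice interactions, where
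expansions show that $\pi$ is Gibbs \cite{LMS,MN}. For irreversible diffusions,
where a chain rule is at hand, we refer to \cite{MW}. To our knowledge, it has
remained open whether Dobrushin's conditions imply a Poincar\'e or a logarithmic
Sobolev inequality for an irreversible spin system.

We answer this question, and the answer differs from the reversible one. Under
a single Dobrushin condition, the Poincar\'e constant may grow like a power of
$|V|$. Under both, and for positive rates, $\pi$ satisfies a dimension free
logarithmic Sobolev inequality. The second statement holds up to the Dobrushin
threshold, with no assumption on the degree or on the geometry of the
interaction, and no Gibbs property of $\pi$ is used.

Section \ref{se:results} contains the definitions and the statements. In
section \ref{se:forced} we study the process subjected to forced flips and
deduce a gradient bound. Section \ref{se:entropy} turns this bound into the
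logarithmic Sobolev inequality. The counterexamples are built in section
\ref{se:ising}.

\section{Notations and main results}\label{se:results}

We assume throughout that $0<c_-\leq c_x(\eta)\leq c_+$. The process is thus
irreducible. We write $P_t=e^{tL}$ for its semigroup and $\pi$ for its
invariant law. For $f:\Omega\to\dR$, set
\[
  F_xf(\eta)=f(\eta^x),\qquad \nabla_xf=F_xf-f,\qquad
  \Gamma(f)=\sum_{x\in V}(\nabla_xf)^2 .
\]
As usual, $\Ent_\pi(f)=\pi(f\log f)-\pi(f)\log\pi(f)$ for $f\geq0$, and
$H(\mu|\pi)=\Ent_\pi(\mu/\pi)$ for a law $\mu$. Since $\pi(L(fg))=0$, we have
\begin{equation}\label{eq:ipp}
  \pi(fLg+gLf)=-\sum_x\pi(c_x\nabla_xf\,\nabla_xg).
\end{equation}

The \emph{influence} of a site $y$ on a site $x\neq y$ is
$a(y,x)=\max_\eta|\nabla_yc_x(\eta)|$, and $a(x,x)=0$. Let
\[
  \varepsilon=\min_{x,\eta}\bigl(c_x(\eta)+c_x(\eta^x)\bigr),\qquad
  \rho=\max_y\sum_xa(y,x),\qquad \rho^*=\max_x\sum_ya(y,x).
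\]
Liggett's condition reads $\rho^*<\varepsilon$. The condition
$\rho<\varepsilon$ means that the basic coupling, recalled in section
\ref{se:forced}, contracts the mean Hamming distance at rate
$\varepsilon-\rho$. In both cases the nonzero eigenvalues of $-L$ have real
part at least $\varepsilon-\min(\rho,\rho^*)$. If $L$ is reversible, this is a
Poincar\'e inequality. Our first result shows that it is not so in general.

\begin{thm}[One Dobrushin condition is not enough]\label{th:counter}
  Let $\gamma\in(0,1/2]$ and $\alpha\in(0,1/2)$. There is a sequence of spin
  systems with $|V|\to\infty$, with interaction graphs of bounded degree, with
  the same constants $c_-,c_+$, with $\varepsilon=1$ and $\rho\leq\gamma$, and
  such that, for some non constant function $f$,
  \[
    \Var_\pi(f)\geq\tfrac18\,|V|^\alpha\,\pi(\Gamma(f)).
  \]
  The same holds with $\rho^*\leq\gamma$ instead of $\rho\leq\gamma$, and then
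  for any $\alpha\in(0,1)$. Along these sequences, neither the variance nor the
  relative entropy satisfies a decay estimate with a factor $Ce^{-\kappa t}$,
  $\kappa>0$, independent of $|V|$.
\end{thm}

Let $\|a\|$ be the operator norm of the matrix $a$ on $\ell^2(V)$. Our positive
results hold under the assumption that, for some $\delta>0$,
\begin{equation}\label{eq:H}
  \max(\rho,\|a\|)\leq\varepsilon-\delta .
\end{equation}
Since $\|a\|\leq\sqrt{\rho\rho^*}$, this is the case when
$\max(\rho,\rho^*)\leq\varepsilon-\delta$.

\begin{thm}[Logarithmic Sobolev inequality]\label{th:lsi}
  Assume \eqref{eq:H}. There is a constant $C$, depending only on $c_-$, $c_+$
  and $\delta$, such that for every $f:\Omega\to\dR$,
  \begin{equation}\label{eq:lsi}
    \Ent_\pi(f^2)\leq C\,\pi(\Gamma(f)).
  \end{equation}
  In particular, for every law $\mu$, every function $f$ and every $t\geq0$,
  \[
    H(\mu P_t|\pi)\leq e^{-c_-t/C}H(\mu|\pi)
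    \quad\text{and}\quad
    \Var_\pi(P_tf)\leq e^{-2c_-t/C}\Var_\pi(f).
  \]
\end{thm}

Consider for instance the Ising rates
$c_x(\eta)=\frac12\bigl(1-\eta_x\tanh(h_x+\sum_{y\neq x}J_{yx}\eta_y)\bigr)$,
with bounded fields $h_x$ and a matrix $J$ which need not be symmetric. Then
$\varepsilon=1$ and $a(y,x)\leq|J_{yx}|$. The theorem applies as soon as the row
sums and the column sums of $(|J_{yx}|)$ are at most $1-\delta$.

The definitions of $\varepsilon,\rho,\rho^*$ extend to a countable set $V$,
with infima and suprema. For translation invariant rates on $\dZ^d$, of finite
or infinite range, one has $\rho=\rho^*$. The assumption of the next statement
is then exactly Liggett's condition.

\begin{cor}[Infinite systems]\label{co:infinite}
  Let $V$ be countable, and let the rates be continuous with values in
  $[c_-,c_+]$. If $\max(\rho,\rho^*)<\varepsilon$, then the unique invariant law
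  satisfies \eqref{eq:lsi} for all functions of finitely many spins.
\end{cor}

The main step towards Theorem \ref{th:lsi} is a commutation between the
semigroup and the gradient, in the style of Bakry and \'Emery \cite{BE} but with
a prefactor.

\begin{thm}[Gradient bound]\label{th:grad}
  Assume \eqref{eq:H}. There is a constant $M$, depending only on $c_-$, $c_+$
  and $\delta$, such that for every $f$ and every $t\geq0$, pointwise on
  $\Omega$,
  \[
    \Gamma(P_tf)\leq Me^{-\delta t}P_t(\Gamma(f)).
  \]
\end{thm}

Here is the idea. Liggett's estimate \cite[Theorem I.3.9]{Lig} bounds
$|\nabla_yP_tf|$ by a sum over chains of influence issued from $y$, each chain
ending with a supremum norm $\|\nabla_xf\|_\infty$. Before the supremum is
taken, the chain ends with an expectation of $|\nabla_xf|$ for a process which
is \emph{forced} to flip at the successive sites of the chain. We compare the
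forced process with the free one by a coupling and a change of measure, a
combination familiar from Wang's Harnack inequality \cite{ATW}. The price of
the comparison is a constant for each recent forced flip, but only a factor
close to $1$ for each old one. This is what allows us to reach the threshold.

On a discrete space there is no chain rule to pass from Theorem \ref{th:grad}
to entropy. We use instead an interpolation in the spirit of Otto and Villani
\cite{OV}, along the tilted laws that also appear in \cite{ELL}. As in
\cite{STY,SY}, bounds on the ratios between neighboring configurations serve as
an approximate chain rule.

\subsubsection*{Open questions and further remarks}

The threshold in \eqref{eq:H} cannot be raised: the critical Curie--Weiss model
has $\rho=\|a\|<\varepsilon=1$ and a spectral gap which tends to zero
\cite{DLP}. The first example of Theorem \ref{th:counter} shows that the bound
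on $\|a\|$ cannot be removed. In both examples $a$ is nilpotent, so that the
spectral radius of $a$, which is sufficient for the Poincar\'e inequality for
Gibbs measures \cite{Wu}, is of no help here.

We do not know whether the bound on $\rho$ can be removed from \eqref{eq:H}, as
it can for Gibbs measures \cite{Mar}. Our constants are explicit but large, and
they blow up as $c_-\to0$. We have not treated spins with more than two values.

\section{Forced process}\label{se:forced}

A \emph{schedule} on $[0,t]$ is a finite sequence
$\omega=((t_1,y_1),\ldots,(t_k,y_k))$, with $0\leq t_1\leq\cdots\leq t_k\leq t$
and $y_j\in V$. The associated \emph{forced process} follows the dynamics
\eqref{eq:L}, and in addition its spin $y_j$ is flipped at time $t_j$ for each
$j$. Its transition kernel is
\[
  P_t^\omega=P_{t_1}F_{y_1}P_{t_2-t_1}F_{y_2}\cdots F_{y_k}P_{t-t_k}.
\]

\subsection{The price of one flip}

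The following lemma requires no smallness of the interaction.

\begin{lem}[Harnack inequality]\label{le:harnack}
  There is a constant $A\geq e$, depending only on $c_-$, $c_+$ and an upper
  bound on $\rho$, with the following property. If $t>0$ and if the schedule
  $\omega'$ is obtained from $\omega$ by adding or removing one flip, then for
  all $\eta,\sigma\in\Omega$,
  \[
    P_t^{\omega'}(\eta,\sigma)\leq A_t\,P_t^\omega(\eta,\sigma),
    \qquad\text{where } A_t=\frac{A}{\min(t,1)}.
  \]
\end{lem}

\begin{proof}
  If $t>1$, choose a subinterval of length $1$ containing the time of the extra
  flip. The kernels acting before and after this interval are the same for both
  schedules. We may therefore assume that $t\leq1$.

  Fix $\eta$ and $\sigma$. Let $(N_x)_{x\in V}$ be independent Poisson processes
  of rate $1$ on $[0,t]$, and let $K_x$ be the number of points of $N_x$. Let
  $X$ be the path issued from $\eta$ in which each spin $x$ flips at the points
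  of $N_x$ and at the times prescribed by $\omega$. The event $\{X_t=\sigma\}$
  prescribes the parity of every $K_x$. Denote by $p^\omega$ its probability and
  by $\bE^\omega$ the expectation conditioned on it. Under $\bE^\omega$ the
  $N_x$ are still independent. By the Girsanov formula for point processes
  \cite[Chapter VI]{Bre},
  \[
    P_t^\omega(\eta,\sigma)=p^\omega\,\bE^\omega(Z^\omega),\qquad
    \log Z^\omega=\sum_x\Bigl(\int_0^t\log c_x(X_{s-})\,N_x(ds)
    -\int_0^t(c_x(X_s)-1)\,ds\Bigr).
  \]
  We write $\bB^\omega(\,\cdot\,)=\bE^\omega(Z^\omega\,\cdot\,)/\bE^\omega(Z^\omega)$.

  For $y\in V$, let $\cG_y$ be generated by $(N_x)_{x\neq y}$. Define $Z_y$ from
  $Z^\omega$ by deleting the term $x=y$ and by giving the value $1$ to the spin
  $y$ in all the other terms. This variable is $\cG_y$-measurable, and it does
  not depend on the flips of $\omega$ at $y$. With $b=1+c_++\rho+1/c_-$, we have
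  \[
    |\log Z^\omega-\log Z_y|\leq b\,(1+K_y+R_y),
    \qquad R_y=\sum_xa(y,x)K_x .
  \]
  Under $\bE^\omega$, the variable $K_y$ is independent of $\cG_y$, and for
  $u\geq0$ the mean of $e^{uK_y}$ is either $\cosh(te^u)/\cosh t$ or
  $\sinh(te^u)/\sinh t$. Both are at most $q(u)=\exp(u+e^u)$. By Jensen's
  inequality, the mean of $e^{-bK_y}$ is at least $1/q(b)$. Consequently
  \begin{equation}\label{eq:two}
    \frac{e^{-b(1+R_y)}}{q(b)}\leq
    \frac{\bE^\omega(Z^\omega\,|\,\cG_y)}{Z_y}\leq q(b)\,e^{b(1+R_y)},
  \end{equation}
  and in the same way
  \[
    \bB^\omega(e^{uK_y}\,|\,\cG_y)\leq q(b)\,q(u+b)\,e^{2b(1+R_y)}.
  \]
  Take logarithms in the last bound, use Jensen's inequality and integrate.
  The quantity $K^*=\max_x\bB^\omega(K_x)$ is finite, and we get
  \[
    uK^*\leq\log\bigl(q(b)q(u+b)\bigr)+2b+2b\rho K^*.
  \]
  The choice $u=1+2b\rho$ gives $K^*\leq K_0$, where $K_0$ depends only on $b$
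  and $\rho$. This holds for every schedule.

  Now let $\omega$ and $\omega'$ differ by one flip at $y$. They prescribe the
  same parities away from $y$ and have the same $Z_y$. Hence
  $p^\omega/p^{\omega'}\geq\tanh t\geq t/2$, and by \eqref{eq:two} and Jensen's
  inequality,
  \[
    \frac{\bE^\omega(Z^\omega)}{\bE^{\omega'}(Z^{\omega'})}
    =\bB^{\omega'}\!\left(
      \frac{\bE^\omega(Z^\omega\,|\,\cG_y)}{\bE^{\omega'}(Z^{\omega'}\,|\,\cG_y)}\right)
    \geq\frac{\bB^{\omega'}(e^{-2b(1+R_y)})}{q(b)^2}
    \geq\frac{e^{-2b(1+\rho K_0)}}{q(b)^2}.
  \]
  The lemma follows with $A=2q(b)^2e^{2b(1+\rho K_0)}$.
\end{proof}

We may place the extra flip at time $0$ or at time $t$. This shows that, for
every $f\geq0$ and every law $\mu$,
\begin{equation}\label{eq:ratios}
  P_tf(\eta^y)\leq A_tP_tf(\eta),\qquad
  \mu P_t(\sigma^y)\leq A_t\,\mu P_t(\sigma),\qquad
  \pi(\sigma^y)\leq A\,\pi(\sigma).
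\end{equation}

\subsection{Old flips are cheap}

Assume now \eqref{eq:H}. Since $\varepsilon\leq2c_+$, we have $\rho\leq2c_+$,
and so $A$ depends only on $c_-$ and $c_+$. Define $\theta,\lambda,\ell>0$ by
\[
  e^\theta=1+\frac{\delta}{4c_+},\qquad
  \lambda=\frac\delta2(1-e^{-\theta}),\qquad
  \ell=\frac{\log A}{\lambda}.
\]
With this choice,
\begin{equation}\label{eq:theta}
  e^\theta\max(\rho,\|a\|)\leq\varepsilon-\delta/2 .
\end{equation}

\begin{lem}[Comparison with the free process]\label{le:old}
  Let $t\geq\ell+1$. Let $\omega$ be a schedule on $[0,t]$ with $k$ flips, of
  which $m$ occur strictly after time $t-\ell-1$. Then for every $f\geq0$,
  \[
    P_t^\omega f\leq e^{\theta k/2}A^{m/2}\sqrt{P_t(f^2)}.
  \]
\end{lem}

\begin{proof}
  Start a free process $X$ and a forced process $Y$ from the same configuration
  $\eta$, and use the basic coupling \cite[Chapter III]{Lig}. At a site where
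  they agree, they flip together at the smaller of their two rates, and the one
  with the larger rate flips alone at the remaining rate. At a site where they
  disagree, they flip independently. Let $D_s$ be the set of disagreements at
  time $s$, and $n_s=|D_s|$.

  Between forced flips, $n_s$ increases by one at a rate at most
  $\sum_{x\notin D_s}\sum_{y\in D_s}a(y,x)$. It decreases by one at rate
  \[
    \sum_{x\in D_s}\bigl(c_x(X_s)+c_x(Y_s)\bigr)
    \geq\varepsilon n_s-\sum_{x\in D_s}\sum_{y\in D_s}a(y,x).
  \]
  Since $1-e^{-\theta}\leq e^\theta-1$, the drift of $e^{\theta n_s}$ is at most
  \[
    \bigl((e^\theta-1)\rho-(1-e^{-\theta})\varepsilon\bigr)n_se^{\theta n_s}
    \leq-\lambda n_se^{\theta n_s},
  \]
  by \eqref{eq:theta}. A forced flip increases $n_s$ by at most one. If $k(s)$
  is the number of forced flips up to time $s$, then
  $\exp(\theta n_s-\theta k(s)+\lambda\int_0^sn_u\,du)$ is a supermartingale
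  which starts from a value at most $1$. Therefore
  \begin{equation}\label{eq:expmom}
    \dE\exp\Bigl(\lambda\int_0^tn_s\,ds\Bigr)\leq e^{\theta k}.
  \end{equation}

  Let $s\in I=[t-\ell-1,t-1]$. After time $s$, the process $Y$ is a forced
  process issued from $X_s$, with $n_s$ flips at its initial time and at most $m$
  later ones. As $t-s\geq1$, Lemma \ref{le:harnack} gives
  \[
    \dE\bigl(f^2(Y_t)\,\big|\,X_s,Y_s\bigr)\leq A^{n_s+m}P_{t-s}(f^2)(X_s).
  \]
  We divide by $A^{n_s}$, take expectations, and average over $s\in I$. This
  yields
  \[
    \dE\bigl(Wf^2(Y_t)\bigr)\leq A^mP_t(f^2)(\eta),
    \qquad\text{where } W=\frac1\ell\int_IA^{-n_s}\,ds .
  \]
  By Jensen's inequality and the choice of $\ell$, we have
  $W\geq\exp(-\lambda\int_In_s\,ds)$. Thus $\dE(1/W)\leq e^{\theta k}$ by
  \eqref{eq:expmom}. It remains to write
  $(\dE f(Y_t))^2\leq\dE(1/W)\,\dE(Wf^2(Y_t))$.
\end{proof}

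\begin{proof}[Proof of Theorem \ref{th:grad}]
  Set $\partial_yf(\eta)=\eta_y\nabla_yf(\eta)$. This function does not depend
  on $\eta_y$, and $|\partial_yf|=|\nabla_yf|$. For $x\neq y$ we have
  \[
    \nabla_y(c_x\nabla_xf)=c_x\nabla_x\nabla_yf+(\nabla_yc_x)\,F_y\nabla_xf,
  \]
  whereas $\nabla_y(c_y\nabla_yf)=-(c_y+F_yc_y)\nabla_yf$. Hence
  \[
    \partial_yLf=L\partial_yf-(c_y+F_yc_y)\,\partial_yf
    +\sum_{x\neq y}(\partial_yc_x)\,F_y\nabla_xf .
  \]
  By the Feynman--Kac formula, the semigroup generated by $L-(c_y+F_yc_y)$ is
  positive and dominated by $e^{-\varepsilon t}P_t$. Duhamel's formula then
  gives
  \[
    |\nabla_yP_tf|\leq e^{-\varepsilon t}P_t|\nabla_yf|
    +\sum_xa(y,x)\int_0^te^{-\varepsilon s}P_sF_y|\nabla_xP_{t-s}f|\,ds .
  \]
  We iterate this inequality. The remainder after $k$ steps is at most
  $2\|f\|_\infty(\rho t)^k/k!$, so that, with $y_0=y$,
  \begin{equation}\label{eq:dyson}
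    |\nabla_yP_tf|\leq e^{-\varepsilon t}\sum_{k\geq0}\ \sum_{y_1,\ldots,y_k}\
    \prod_{j=1}^ka(y_{j-1},y_j)
    \int_{0<t_1<\cdots<t_k<t}P_t^\omega|\nabla_{y_k}f|\ dt_1\cdots dt_k ,
  \end{equation}
  where $\omega=((t_1,y_0),\ldots,(t_k,y_{k-1}))$.

  Fix $\eta$ and $t>0$, and let $\psi(x)=\sqrt{P_t((\nabla_xf)^2)(\eta)}$.
  Suppose that $w:[0,t]\to[0,\infty)$ is such that
  \begin{equation}\label{eq:w}
    P_t^\omega|\nabla_xf|(\eta)\leq w(t_1)\cdots w(t_k)\,\psi(x)
  \end{equation}
  for all schedules and all $x$, and put $\bar w=\int_0^tw(s)\,ds$. The time
  integral in \eqref{eq:dyson} is then at most $\psi(y_k)\,\bar w^k/k!$. In other
  words $|\nabla_yP_tf|(\eta)\leq e^{-\varepsilon t}(e^{\bar wa}\psi)(y)$.
  Summing the squares over $y$, we obtain
  \begin{equation}\label{eq:wbar}
    \Gamma(P_tf)(\eta)\leq e^{-2\varepsilon t+2\bar w\|a\|}\,P_t(\Gamma(f))(\eta).
  \end{equation}
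  If $t<\ell+1$, Lemma \ref{le:harnack} gives \eqref{eq:w} with $w=A_t$. If
  $t\geq\ell+1$, Lemma \ref{le:old} gives it with $w=e^{\theta/2}$ on
  $[0,t-\ell-1]$ and $w=e^{\theta/2}\sqrt A$ afterwards. In both cases
  $\bar w\leq e^\theta t+e^\theta A(\ell+1)$. In view of \eqref{eq:theta}, the
  theorem holds with $M=\exp(4c_+A(\ell+1))$.
\end{proof}

The choice $w=A_t$ is allowed for every $t$ and does not require \eqref{eq:H}.
We record for section \ref{se:ising} the resulting crude bound
\begin{equation}\label{eq:crude}
  \Gamma(P_tf)\leq e^{2A\|a\|\max(t,1)}P_t(\Gamma(f)).
\end{equation}

\section{Invariant law}\label{se:entropy}

In this section we assume \eqref{eq:H}, and $C_1,C_2,\ldots$ depend only on
$c_-$, $c_+$ and $\delta$. Fix $f>0$ with $\pi(f)=1$, and set
\[
  u_t=P_tf,\qquad H(t)=\Ent_\pi(u_t).
\]
Since $\pi(Lu_t)=\pi(L(u_t\log u_t))=0$, we have
\[
  -H'(t)=\sum_x\pi\bigl(c_x\Psi(u_t,F_xu_t)\bigr),
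  \qquad \Psi(p,q)=q\log\frac qp-q+p .
\]
The function $\Psi$ satisfies
\begin{equation}\label{eq:Psi}
  \frac{(q-p)^2}{2\max(p,q)}\leq\Psi(p,q)
  \leq\Bigl(4+\Bigl|\log\frac qp\Bigr|\Bigr)(\sqrt q-\sqrt p)^2 .
\end{equation}
The lower bound comes from $\Psi(p,q)=\int_p^q(q-z)z^{-1}dz$. For the upper
bound, put $z=\log(q/p)$. Then
$\Psi(p,q)\leq(q-p)z=z\coth(z/4)(\sqrt q-\sqrt p)^2$, and
$z\coth(z/4)\leq4+|z|$.

We also need the dissipation along the evolution of laws. If $\nu$ is a law with
full support and $G=\log(\nu/\pi)$, the identity $\pi(Le^G)=0$ gives
\begin{equation}\label{eq:diss}
  -\frac{d}{d\tau}H(\nu P_\tau|\pi)\Big|_{\tau=0}=-\nu(LG)
  =\sum_x\nu\bigl(c_x\varphi(\nabla_xG)\bigr),
  \qquad\varphi(z)=e^z-1-z .
\end{equation}
We will use the elementary bounds $\varphi(z)\geq z^2/(2+|z|)$ and
$\varphi(z)\geq(e^{z/2}-1)^2$.

\subsection{Large times}

\begin{lem}[Integrated decay of entropy]\label{le:large}
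  We have $\displaystyle\int_1^\infty H(t)\,dt\leq C_1H(1)$.
\end{lem}

\begin{proof}
  For $s\geq1$ and $\tau\geq0$, consider the law $\mu_s=u_s\pi$ and set
  \[
    \nu_{s,\tau}=\mu_sP_\tau,\qquad G_{s,\tau}=\log\frac{\nu_{s,\tau}}{\pi},\qquad
    d(s,\tau)=-\frac{\partial}{\partial\tau}H(\nu_{s,\tau}|\pi),\qquad
    J(s)=\pi\Bigl(\frac{\Gamma(u_s)}{u_s}\Bigr).
  \]
  Note that $d\geq0$ and $\int_0^\infty d(s,\tau)\,d\tau=H(\mu_s|\pi)=H(s)$. By
  \eqref{eq:ratios}, we have $|\nabla_xG_{s,\tau}|\leq\log(AA_\tau)$ for
  $\tau>0$. Hence \eqref{eq:diss} gives
  \begin{equation}\label{eq:dG}
    \nu_{s,\tau}(\Gamma(G_{s,\tau}))\leq\frac{B(\tau)}{c_-}\,d(s,\tau),
    \qquad B(\tau)=2+\log(AA_\tau).
  \end{equation}
  Similarly, \eqref{eq:ratios} and \eqref{eq:Psi} give
  $J(s)\leq-(2A/c_-)H'(s)$ for $s\geq1$, whence
  \begin{equation}\label{eq:J}
    \int_1^\infty J(s)\,ds\leq\frac{2A}{c_-}H(1).
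  \end{equation}

  Fix $t\geq1$ and consider the curve $\tau\mapsto\nu_{t+\tau,\tau}$. Its
  relative entropy with respect to $\pi$ equals $H(t)$ at $\tau=0$. It is at most
  $H(t+\tau)$, and so tends to zero as $\tau\to\infty$. By \eqref{eq:ipp}, for
  any fixed function $g$,
  \[
    \frac{d}{d\tau}\nu_{t+\tau,\tau}(g)=\frac{d}{d\tau}\pi(u_{t+\tau}P_\tau g)
    =-\sum_x\pi(c_x\nabla_xu_{t+\tau}\,\nabla_xP_\tau g).
  \]
  The derivative of the relative entropy along the curve is obtained by taking
  $g=G_{t+\tau,\tau}$ in this formula. Therefore
  \begin{equation}\label{eq:interp}
    H(t)=\int_0^\infty\sum_x
    \pi\bigl(c_x\nabla_xu_{t+\tau}\,\nabla_xP_\tau G_{t+\tau,\tau}\bigr)\,d\tau .
  \end{equation}
  Put $s=t+\tau$. By the Cauchy--Schwarz inequality, the integrand is at most
  $c_+\sqrt{J(s)\,\mu_s(\Gamma(P_\tau G_{s,\tau}))}$. By Theorem \ref{th:grad}
  and \eqref{eq:dG},
  \[
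    \mu_s\bigl(\Gamma(P_\tau G_{s,\tau})\bigr)
    \leq Me^{-\delta\tau}\nu_{s,\tau}(\Gamma(G_{s,\tau}))
    \leq\frac M{c_-}e^{-\delta\tau}B(\tau)\,d(s,\tau).
  \]
  We integrate \eqref{eq:interp} over $t\geq1$, pass to the variables
  $(s,\tau)$, and apply the Cauchy--Schwarz inequality in $\tau$:
  \begin{align*}
    \int_1^\infty H(t)\,dt
    &\leq c_+\sqrt{\frac M{c_-}}\int_1^\infty\sqrt{J(s)}
      \int_0^\infty\sqrt{e^{-\delta\tau}B(\tau)\,d(s,\tau)}\;d\tau\,ds\\
    &\leq C_2\int_1^\infty\sqrt{J(s)H(s)}\,ds .
  \end{align*}
  Here $C_2^2=c_+^2Mc_-^{-1}\int_0^\infty e^{-\delta\tau}B(\tau)\,d\tau$ is finite,
  because the singularity of $B$ at the origin is logarithmic. The integral
  $\int_1^\infty H$ is finite as well, since the chain is finite and
  irreducible. A last use of the Cauchy--Schwarz inequality gives
  $\int_1^\infty H\leq C_2^2\int_1^\infty J$, and we conclude with \eqref{eq:J}.
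\end{proof}

\subsection{Small times}

\begin{lem}[Growth of the energy]\label{le:small}
  Let $E(t)=\pi(\Gamma(\sqrt{u_t}))$. For every $t\geq0$,
  \[
    E(t)\leq E(0)\exp\Bigl(2\|a\|\int_0^t\sqrt{AA_s}\,ds\Bigr),
  \]
  and the integral is finite.
\end{lem}

\begin{proof}
  Fix $t>0$, and write $u=u_t$ and $v=\sqrt u$. The function
  $\Phi(p,q)=(\sqrt p-\sqrt q)^2$ is convex on $(0,\infty)^2$. Let
  $\Phi_y=\Phi(u,F_yu)=(\nabla_yv)^2$. The partial derivatives of $\Phi$ at the
  point $(u,F_yu)$ are $\Phi_p=-\nabla_yv/v$ and $\Phi_q=\nabla_yv/F_yv$, and
  \[
    \frac{d}{dt}\Phi_y
    =\sum_x\bigl(\Phi_p\,c_x\nabla_xu+\Phi_q\,(F_yc_x)\,F_y\nabla_xu\bigr).
  \]
  The term $x=y$ equals $(\Phi_pc_y-\Phi_qF_yc_y)\nabla_yu$, which is
  nonpositive. For $x\neq y$, convexity gives
  $\Phi_p\nabla_xu+\Phi_qF_y\nabla_xu\leq\nabla_x\Phi_y$. Since
  $\nabla_y\Phi_y=0$, we obtain
  \[
    \frac{d}{dt}\Phi_y\leq L\Phi_y+|\Phi_q|\sum_xa(y,x)\,F_y|\nabla_xu|.
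  \]
  By \eqref{eq:ratios}, $|\nabla_xu|=(v+F_xv)|\nabla_xv|\leq2\sqrt{A_t}\,v\,|\nabla_xv|$.
  The last term above is thus at most
  $2\sqrt{A_t}\,|\nabla_yv|\sum_xa(y,x)F_y|\nabla_xv|$. We integrate with respect
  to $\pi$ and sum over $y$. Using $\pi(F_yg)\leq A\pi(g)$ for $g\geq0$, we get
  \[
    E'(t)\leq2\sqrt{AA_t}\sum_{x,y}a(y,x)\,
    \|\nabla_yv\|_{L^2(\pi)}\|\nabla_xv\|_{L^2(\pi)}
    \leq2\sqrt{AA_t}\,\|a\|\,E(t).
  \]
  The function $t\mapsto\sqrt{A_t}$ is integrable at the origin and $E$ is
  continuous there, so Gr\"onwall's lemma applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:lsi}]
  Let $T=1+2C_1$. Since $H$ is nonincreasing, Lemma \ref{le:large} gives
  $2C_1H(T)\leq C_1H(1)$, and so $H(T)\leq H(0)/2$. By \eqref{eq:Psi},
  \eqref{eq:ratios} and Lemma \ref{le:small},
  \[
    \Ent_\pi(f)=H(0)\leq-2\int_0^TH'(t)\,dt
    \leq2c_+\int_0^T(4+\log A_t)\,E(t)\,dt\leq C\,\pi(\Gamma(\sqrt f)),
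  \]
  where $C$ depends only on $c_-$, $c_+$ and $\delta$. This is \eqref{eq:lsi} for
  positive functions, by homogeneity. The general case follows by continuity and
  from $\Gamma(|f|)\leq\Gamma(f)$.

  Since $\varphi(z)\geq(e^{z/2}-1)^2$, the dissipation \eqref{eq:diss} is at
  least $c_-\pi(\Gamma(\sqrt{\nu/\pi}))\geq(c_-/C)H(\nu|\pi)$. This gives the
  decay of the relative entropy. Finally, linearizing \eqref{eq:lsi} around the
  constant $1$ yields $\Var_\pi(f)\leq(C/2)\pi(\Gamma(f))$, and the decay of the
  variance follows from \eqref{eq:ipp}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{co:infinite}]
  The process exists and has a unique invariant law $\pi$, by \cite[Theorems
  I.3.9 and I.4.1]{Lig}. For a finite set $\Lambda\subset V$, let $\pi_\Lambda$
  be the invariant law of the system in which the spins outside $\Lambda$ are
  frozen at $1$. Freezing does not increase the influences and does not
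  decrease $\varepsilon$. Hence the laws $\pi_\Lambda$ satisfy \eqref{eq:lsi}
  with a common constant. If $f$ depends only on spins in $\Lambda$, then $Lf$ is
  continuous and $\pi_\Lambda(Lf)=0$. The functions of finitely many spins form
  a core, so every weak limit point of $\pi_\Lambda$ as $\Lambda\uparrow V$ is
  invariant. It follows that $\pi_\Lambda\to\pi$, and \eqref{eq:lsi} passes to
  the limit.
\end{proof}

\section{Directed Ising model}\label{se:ising}

Our examples are layered networks in which each site listens to $K$ sites of the
previous layer and is heard by $r$ sites of the next one. With a coupling
$\beta$, the two Dobrushin conditions ask that $r\beta$ or $K\beta$ be small.
The fluctuations of the magnetization of a layer, however, are governed by the
product $rK\beta^2$. For $K=1$ this is the phenomenon of Kesten and Stigum
\cite{KS}, whose effect on reversible dynamics on trees was studied in
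\cite{BKMP}.

\begin{proof}[Proof of Theorem \ref{th:counter}]
  Fix positive integers $r,K,h$ and $\beta>0$. Let $V$ be the disjoint union of
  the layers
  \[
    V_j=\{1,\ldots,r\}^j\times\{1,\ldots,K\}^{h-j},\qquad 0\leq j\leq h,
  \]
  whose elements are words of length $h$. For $y\in V_{j-1}$ and $x\in V_j$,
  write $y\to x$, and call $y$ a parent of $x$, if the two words agree except
  possibly for their $j$-th letter. Each site outside $V_0$ has $K$ parents, and
  each site outside $V_h$ has $r$ children. The rates are
  \[
    c_x(\eta)=\frac{1-\eta_xm_x(\eta)}{2},\qquad
    m_x(\eta)=\tanh\Bigl(\beta\sum_{y\to x}\eta_y\Bigr),
  \]
  so that $m_x=0$ on $V_0$. They lie in $[(1-\tanh(K\beta))/2,1]$ whatever the
  value of $h$. Moreover $\varepsilon=1$, $\rho\leq r\beta$,
  $\rho^*\leq K\beta$, and $L\eta_x=m_x-\eta_x$.

  Let $x\in V_j$ with $j\geq1$. For a parent $y$ of $x$, let $U_y$ consist of $y$
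  and all its ancestors. The words in $U_y$ have the same $j$-th letter as $y$.
  These $K$ sets are therefore disjoint. The rates in $U_y$ depend only on the
  spins in $U_y$, and are invariant under their simultaneous flip. The
  restrictions of $\eta$ to the sets $U_y$ are thus independent and symmetric
  under $\pi$.

  Let $z\in V_0$ be an ancestor of $x$, and let $y$ be the unique parent of $x$
  with $z\in U_y$. The sum $S$ of the spins of the other parents is a sum of
  $K-1$ independent uniform signs, and it is independent of $(\eta_y,\eta_z)$.
  Consequently
  \[
    \pi(m_x\eta_z)=b\,\pi(\eta_y\eta_z),\qquad b=\dE\tanh(\beta(1+S)).
  \]
  Since $L(\eta_x\eta_z)=(m_x-2\eta_x)\eta_z$ has mean zero under $\pi$, we get
  $\pi(\eta_x\eta_z)=(b/2)\,\pi(\eta_y\eta_z)$. Every site of $V_0$ is an
  ancestor of every site of $V_h$, so by induction
  \[
    \pi(\eta_x\eta_z)=(b/2)^h\qquad\text{for all }x\in V_h,\ z\in V_0 .
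  \]
  Let $f=\sum_{x\in V_h}\eta_x$ and $g=\sum_{z\in V_0}\eta_z$. These functions
  are centered, with $\pi(fg)=(rKb/2)^h$, $\pi(g^2)=K^h$ and $\Gamma(f)=4r^h$.
  The Cauchy--Schwarz inequality gives
  \begin{equation}\label{eq:ratio}
    \frac{\Var_\pi(f)}{\pi(\Gamma(f))}\geq\frac14\Bigl(\frac{rKb^2}{4}\Bigr)^h .
  \end{equation}
  Furthermore, by the symmetry of $S$ and the bound $\tanh'(u)\geq1-u^2$,
  \[
    b=\frac12\int_{-\beta}^\beta\dE\tanh'(\beta S+u)\,du\geq\beta(1-K\beta^2).
  \]

  For the first family, take $\beta=\gamma/r$ and
  $K=\lfloor1/(2\beta^2)\rfloor$. Then $\rho\leq\gamma$, $K\geq2r$ and
  $1/4\leq K\beta^2\leq1/2$. It follows that $rKb^2/4\geq r/64$ and
  $|V|\leq2K^h$. Since $K\leq r^2/(2\gamma^2)$ and $\alpha<1/2$, we can fix $r$
  so large that $r/64\geq K^\alpha$.

  For the second family, take $K=1$, $\beta=\gamma$ and $r\geq2$. Then
  $\rho^*\leq\gamma$, $rKb^2/4\geq r\gamma^2/16$ and $|V|\leq2r^h$. Since
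  $\alpha<1$, we can fix $r$ so large that $r\gamma^2/16\geq r^\alpha$.

  In both cases the right hand side of \eqref{eq:ratio} is at least
  $\frac14(|V|/2)^\alpha\geq\frac18|V|^\alpha$, and we let $h\to\infty$.

  It remains to exclude a uniform decay. Suppose that, for some $T$ independent
  of $h$, we had $\Var_\pi(P_Tf)\leq\Var_\pi(f)/2$ for all $f$. By \eqref{eq:ipp}
  and \eqref{eq:crude}, in which $A$ and $\|a\|$ are bounded independently of
  $h$, we would get
  \[
    \Var_\pi(f)\leq2c_+\int_0^T\pi(\Gamma(P_tf))\,dt
    \leq2c_+Te^{2A\|a\|\max(T,1)}\,\pi(\Gamma(f)).
  \]
  This contradicts \eqref{eq:ratio} for large $h$. A uniform decay of the
  relative entropy would give, by linearization around $\pi$, a uniform decay of
  the variance for the adjoint of $P_t$. This is excluded too, since $P_t$ and
  its adjoint have the same norm on the centered functions of $L^2(\pi)$.
\end{proof}

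\end{document}
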